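\documentclass{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ds}{\slashed{\partial}}
\newcommand{\Ds}{\slashed{D}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\ep}{\epsilon}
\title{A short proof of the Jost--Mo--Zhu theorem\\ on Dirac-harmonic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, pointwise proof of the theorem of Jost, Mo and Zhu on Dirac-harmonic maps along hypersurfaces in spaces of constant curvature, in the sharp form due to Ammann and Ginoux. The original statement is correct for minimal hypersurfaces. In the non-minimal case it needs a correction, as a counterexample shows.

\medskip
{\bf Key words and phrases:} Dirac-harmonic map, twistor spinor, hypersurface

{\bf Mathematics Subject Classification:} 58E20, 53C27.
\end{abstract}

\section{Introduction}

Dirac-harmonic maps, introduced by Chen, Jost, Li and Wang [3], solve a system in which the harmonic map equation is coupled to a Dirac equation along the map. Jost, Mo and Zhu [4] proposed to build solutions from a hypersurface and two ordinary spinors. Ammann and Ginoux [1] later gave necessary and sufficient conditions for this construction to work. For recent constructions of a different kind, see [2,\,5]. Our aim is a simpler proof of the hypersurface theorem.

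Let $M$ be a Riemannian spin manifold of dimension $n\geq2$, and let $\phi:M\to N(c)$ be an isometric immersion into an $(n+1)$-manifold of constant sectional curvature $c$. Let $\nu$ be a unit normal field, $A=-\nabla^N\nu$ the shape operator and $h=\frac1n\operatorname{tr}A$ the mean curvature. For $\Psi,\Phi\in\Gamma(\Sigma M)$ put
\[
\psi=\sum_\alpha\ep_\alpha\cdot\Psi\otimes\phi_*(\ep_\alpha)+\Phi\otimes\nu, \tag{1}
\]
where $\{\ep_\alpha\}$ is an orthonormal basis of $TM$. We prove the following:

\medskip
{\bf Theorem 1}\, {\em (i) Let $n=2$. Then $(\phi,\psi)$ is Dirac-harmonic if and only if $h=0$, $\ds\Phi=0$, $c\Rea\langle\Phi,\Psi\rangle=0$ and, at each point,
\[
\ep_1\cdot\nabla_{\ep_1}\Psi-\ep_2\cdot\nabla_{\ep_2}\Psi=\lambda_1\Phi, \tag{2}
\]
where $\ep_1,\ep_2$ are principal directions with principal curvatures $\lambda_1,\lambda_2$.

(ii) Let $n\geq3$ and let $\phi$ be totally umbilical. Then $(\phi,\psi)$ is Dirac-harmonic if and only if $\Psi$ is a twistor spinor,
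\[
\ds\Psi=-\frac{nh}{n-2}\Phi, \tag{3}
\]
and
\[
h=-c\Rea\langle\Phi,\Psi\rangle,\qquad \ds\Phi=nh\Psi. \tag{4}
\]}

This is the form of the result in [1, Theorem 1.1]. The original statement [4, Theorem 1] asserts the two ``if'' parts, but in place of (4) it assumes
\[
h=-2c\Rea\langle\Phi,\Psi\rangle,\qquad \ds\Phi=0. \tag{5}
\]
For $h\equiv0$, conditions (4) and (5) coincide. Thus Theorem 1 contains all of the original part (i), and the original part (ii) for minimal $\phi$. {\em The rest of the original part (ii) is false}: under its hypotheses the conclusion fails whenever $h\not\equiv0$, and those hypotheses can be met with $h=1$ (Section 4; compare [1, Remark 1.4]). We therefore prove every true case of the original statement, together with the corrected non-minimal case and the converses.

The same method gives the second theorem of [4] in a few lines (Section 5):

\medskip
{\bf Theorem 2}\, {\em If $\phi$ is a harmonic map from a spin surface to any Riemannian manifold and $\Psi$ is a twistor spinor, then $\phi$ and $\psi=\sum_\alpha\ep_\alpha\cdot\Psi\otimes\phi_*(\ep_\alpha)$ form a Dirac-harmonic map.}

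\medskip
The simplest earlier proof of Theorem 1 that we know is that of [1]. It expands $\Ds\psi$ in a moving frame. It then splits the curvature term into three parts and removes one of them, a triple sum, by a case distinction and the Bianchi identity. For $n=2$ it obtains $h=0$ from the unique continuation theorem for elliptic operators. The first two computations are done there for general maps, which Theorem 1 does not require.

We avoid all three steps. We read $\psi$ as a linear map from target vectors to spinors, so that (1) becomes $\psi(X)=X\cdot\Psi$, $\psi(\nu)=\Phi$. The Dirac equation is then the trace of the Gauss and Weingarten formulas, and no frame is differentiated. The curvature term is a single inner product. Finally, unique continuation is replaced by multiplying the first equation of (4) by $h$. In particular, the assumptions in [1] that $M$ is connected and $\psi\not\equiv0$ are not needed.

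Reading a tensor as a linear map is of course standard. A component version of Lemma 2.1 for immersions occurs, with a different constant, in the proof of [4, Lemma 5.2]. The Clifford contractions that separate the cases (i) and (ii) follow [4] and [1]. No result of either paper is used in our proofs.

\section{Dirac-harmonic maps}

Repeated indices are summed, and $X,Z,W$ denote tangent vectors or vector fields on $M$. Clifford multiplication on $\Sigma M$ is parallel and skew-Hermitian, and $X\cdot Z+Z\cdot X=-2\langle X,Z\rangle$; see [6]. The Dirac operator is $\ds=\ep_\alpha\cdot\nabla_{\ep_\alpha}$. A spinor $\Psi$ is a {\em twistor spinor} if $\nabla_X\Psi+\frac1nX\cdot\ds\Psi=0$ for all $X$. For a spinor $\xi$, skewness gives
\[
\Rea\langle X\cdot\xi,\xi\rangle=0, \tag{6}
\]
and for a symmetric endomorphism $S$ of $TM$ the Clifford relation gives
\[
\ep_\alpha\cdot S\ep_\alpha\cdot\xi=-(\operatorname{tr}S)\,\xi,\qquad
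\ep_\alpha\cdot X\cdot\nabla_{\ep_\alpha}\xi=-2\nabla_X\xi-X\cdot\ds\xi. \tag{7}
\]

Let $\phi:M\to N$ be a smooth map. Using the metric of $N$, we regard a section $\psi$ of $\Sigma M\otimes\phi^{-1}TN$ as a real-linear bundle map $\phi^{-1}TN\to\Sigma M$, so that $(\xi\otimes V)(Y)=\langle V,Y\rangle\xi$. As $\nabla^N$ is metric, the induced connection and the Dirac operator along $\phi$ are given by
\[
(\tilde\nabla_Z\psi)(Y)=\nabla_Z(\psi(Y))-\psi(\nabla^N_ZY),\qquad
(\Ds\psi)(Y)=\ep_\alpha\cdot(\tilde\nabla_{\ep_\alpha}\psi)(Y). \tag{8}
\]
The pair $(\phi,\psi)$ is {\em Dirac-harmonic} if $\Ds\psi=0$ and $\tau(\phi)=\mathcal R(\phi,\psi)$. Here $\tau(\phi)=\operatorname{tr}\nabla d\phi$ and
\[
\mathcal R(\phi,\psi)=\tfrac12R^i{}_{jkl}\langle\psi^k,\nabla\phi^j\cdot\psi^l\rangle E_i, \tag{9}
\]
where $\{E_i\}$ is an orthonormal basis of $T_{\phi(x)}N$, $\psi^i=\psi(E_i)$, $\nabla\phi^j=\langle\phi_*\ep_\alpha,E_j\rangle\ep_\alpha$ and $R^N(E_k,E_l)E_j=R^i{}_{jkl}E_i$. This is the normalization of both [4] and [1].

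\medskip
{\bf Lemma 2.1}\, {\em If $N$ has constant curvature $c$, then
\[
\langle\mathcal R(\phi,\psi),Y\rangle=c\Rea\langle\psi(Y),\sigma\rangle,
\qquad\text{where}\quad \sigma=\ep_\alpha\cdot\psi(\phi_*\ep_\alpha).
\]}

{\bf Proof}\, We have $R^i{}_{jkl}=c(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$ and $\sigma=\nabla\phi^j\cdot\psi^j$. So the $i$-th component of (9) is
\[
\tfrac c2\left(\langle\psi^i,\sigma\rangle-\langle\psi^j,\nabla\phi^j\cdot\psi^i\rangle\right)
=\tfrac c2\left(\langle\psi^i,\sigma\rangle+\langle\sigma,\psi^i\rangle\right). \tag*{$\Box$}
\]

\section{Proof of Theorem 1}

We identify $X$ with $\phi_*X$. Then (1) says that $\psi(X)=X\cdot\Psi$ and $\psi(\nu)=\Phi$.

\medskip
{\bf Proposition 3.1}\, {\em The pair $(\phi,\psi)$ is Dirac-harmonic if and only if (4) holds and
\[
T(X):=2\nabla_X\Psi+X\cdot\ds\Psi+AX\cdot\Phi
\]
vanishes for all $X$.}

\medskip
{\bf Proof}\, Here $\sigma=\ep_\alpha\cdot\ep_\alpha\cdot\Psi=-n\Psi$. By Lemma 2.1 and (6),
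\[
\mathcal R(\phi,\psi)=-nc\Rea\langle\Phi,\Psi\rangle\nu.
\]
Since $\tau(\phi)=nh\nu$, the map equation is the first equation of (4).

Next insert $\nabla^N_Z\nu=-AZ$ and $\nabla^N_ZX=\nabla_ZX+\langle AX,Z\rangle\nu$ into (8):
\[
(\tilde\nabla_Z\psi)(\nu)=\nabla_Z\Phi+AZ\cdot\Psi,\qquad
(\tilde\nabla_Z\psi)(X)=X\cdot\nabla_Z\Psi-\langle AX,Z\rangle\Phi.
\]
Set $Z=\ep_\alpha$, multiply by $\ep_\alpha$ and sum. By (7),
\[
(\Ds\psi)(\nu)=\ds\Phi-nh\Psi,\qquad (\Ds\psi)(X)=-T(X). \tag{10}
\]
So $\Ds\psi=0$ means the second equation of (4) together with $T=0$. \hfill$\Box$

\medskip
{\bf Proof of Theorem 1}\, (i) Fix a point and let $\Theta$ be the left side of (2). Then
\[
\ep_1\cdot T(\ep_1)=\Theta-\lambda_1\Phi,\qquad \ep_2\cdot T(\ep_2)=-\Theta-\lambda_2\Phi.
\]
Hence $T=0$ if and only if (2) holds and $h\Phi=0$. If $h\Phi=0$, then (4) gives
\[
h^2=-c\Rea\langle h\Phi,\Psi\rangle=0.
\]
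So the conditions of Proposition 3.1 are equivalent to $h=0$, (2) and (4). For $h=0$, (4) reads $c\Rea\langle\Phi,\Psi\rangle=0$, $\ds\Phi=0$.

(ii) Now $T(X)=2\nabla_X\Psi+X\cdot(\ds\Psi+h\Phi)$, so
\[
\ep_\alpha\cdot T(\ep_\alpha)=(2-n)\ds\Psi-nh\Phi.
\]
Thus $T=0$ implies (3). Whenever (3) holds, $T(X)=2(\nabla_X\Psi+\frac1nX\cdot\ds\Psi)$. Hence $T=0$ if and only if $\Psi$ is a twistor spinor satisfying (3), and Proposition 3.1 applies. \hfill$\Box$

\section{Corollaries and an example}

We first settle the statement as it appears in [4].

\medskip
{\bf Corollary 4.1}\, {\em Assume (5). Assume also either that $n=2$, $\phi$ is minimal and (2) holds, or that $n\geq3$, $\phi$ is totally umbilical and $\Psi$ is a twistor spinor satisfying (3). Then $(\phi,\psi)$ is Dirac-harmonic if and only if $h\equiv0$.}

\medskip
{\bf Proof}\, If $h\equiv0$, then (5) is (4) and Theorem 1 applies. Conversely, (4) and $\ds\Phi=0$ give $h\Psi=0$, whence $h^2=-c\Rea\langle\Phi,h\Psi\rangle=0$. \hfill$\Box$

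\medskip
{\bf Example}\, We take a special case of [4, Example 3]. Let $n\geq3$ and let $\mathbb R^n\subset\mathbb H^{n+1}(-1)$ be a horosphere, with $\nu$ chosen so that $A=\mathrm{Id}$. Take a constant spinor $\Phi$ of length one, and set
\[
\Psi(x)=\tfrac12\Phi+\tfrac1{n-2}\,x\cdot\Phi.
\]
Then $\nabla_X\Psi=\frac1{n-2}X\cdot\Phi$, so $\Psi$ is a twistor spinor satisfying (3). By (6), $\Rea\langle\Phi,\Psi\rangle=\frac12$, so (5) holds. All hypotheses of [4, Theorem 1(ii)] are met, yet (10) gives $(\Ds\psi)(\nu)=-n\Psi\neq0$.

The corrected conditions do have non-minimal solutions, on umbilical hypersurfaces of curvature $-\frac4{n+2}$ in $\mathbb H^{n+1}(-1)$; see [1, Theorem 1.5].

\medskip
{\bf Remark}\, The difference between (4) and (5) has two sources in [4]. The factor $\frac12$ of (9) is lost in the proof of Lemma 5.2, and formula (21) omits the normal part of $\nabla^N_{\ep_\alpha}\ep_\beta$. The latter omission also invalidates [4, Theorem 3]. In that theorem $\psi(\ep_1)=\ep_1\cdot\Psi$, $\psi(\ep_2)=-\frac\mu\lambda\ep_2\cdot\Psi$ and $\psi(\nu)$ is parallel, where $\lambda>\mu>0$ are the principal curvatures and $\Psi\not\equiv0$. Then (8) gives $(\Ds\psi)(\nu)=\ep_\alpha\cdot\psi(A\ep_\alpha)=\lambda^{-1}(\mu^2-\lambda^2)\Psi\not\equiv0$.

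\medskip
We also recover the remaining assertion of [1, Theorem 1.1].

\medskip
{\bf Corollary 4.2}\, {\em In Theorem 1(ii), let $M$ be closed. Then $(\phi,\psi)$ is Dirac-harmonic if and only if $A=0$, $\nabla\Psi=0$, $\ds\Phi=0$ and $c\Rea\langle\Phi,\Psi\rangle=0$.}

\medskip
{\bf Proof}\, Sufficiency is immediate from Theorem 1. For necessity we may assume that $M$ is connected. The Codazzi equation $X(h)Z=Z(h)X$ shows that $h$ is constant. Since $\ds$ is formally self-adjoint, (3) and (4) give
\[
0=\int_M\left(\langle\ds\Phi,\Psi\rangle-\langle\Phi,\ds\Psi\rangle\right)
=nh\int_M\Big(|\Psi|^2+\frac{|\Phi|^2}{n-2}\Big).
\]
So $h=0$ or $\Psi\equiv0$, and in the second case (4) gives $h=0$ as well. Now (3) and the twistor equation give $\nabla\Psi=0$, and (4) gives the rest. \hfill$\Box$

\section{Dirac-harmonic maps from surfaces}

{\bf Proof of Theorem 2}\, Let $P:\phi^{-1}TN\to TM$ be the adjoint of $\phi_*$, so that $\psi(Y)=PY\cdot\Psi$. Put $S_YZ=(\nabla_ZP)Y$. Then $\langle S_YZ,W\rangle=\langle\nabla d\phi(Z,W),Y\rangle$, so $S_Y$ is symmetric with trace $\langle\tau(\phi),Y\rangle=0$. By (8),
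\[
(\tilde\nabla_Z\psi)(Y)=S_YZ\cdot\Psi+PY\cdot\nabla_Z\Psi.
\]
By (7) and the twistor equation, $(\Ds\psi)(Y)=-2\nabla_{PY}\Psi-PY\cdot\ds\Psi=0$.

As in [4], we show that the components of (9) are both real and purely imaginary. They are real because $R^i{}_{jkl}$ is skew in $k,l$ and Clifford multiplication is skew-Hermitian. On the other hand,
\[
\langle\psi^k,\nabla\phi^j\cdot\psi^l\rangle=-\langle\Psi,\nabla\phi^k\cdot\nabla\phi^j\cdot\nabla\phi^l\cdot\Psi\rangle.
\]
In dimension two a Clifford product of three vectors is a vector, so this is purely imaginary by (6). Hence $\mathcal R(\phi,\psi)=0=\tau(\phi)$. \hfill$\Box$

\medskip
{\bf Remark}\, Our argument for minimality in Theorem 1(i) works in any codimension. Let $\phi$ be an isometric immersion of a spin surface into a space of constant curvature $c$, with second fundamental form $B$ and mean curvature vector $H$. Suppose that $(\phi,\psi)$ is Dirac-harmonic and that $\psi(X)=X\cdot\Psi$ for tangent $X$. As in (10),
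\[
0=-(\Ds\psi)(X)=2\nabla_X\Psi+X\cdot\ds\Psi+\ep_\alpha\cdot\psi(B(\ep_\alpha,X)).
\]
Setting $X=\ep_\beta$, multiplying by $\ep_\beta$ and summing gives $\psi(H)=0$. Lemma 2.1 then yields $2|H|^2=\langle\mathcal R(\phi,\psi),H\rangle=c\Rea\langle\psi(H),\sigma\rangle=0$.

\begin{thebibliography}{9}
\bibitem{1} B. Ammann and N. Ginoux, Some examples of Dirac-harmonic maps, Lett. Math. Phys. 109 (2019), 1205--1218. Statements and numbering are cited from arXiv:1809.09859.
\bibitem{2} B. M. B\'ek\'esi, A note on coupled Dirac-harmonic maps, arXiv:2610.10330.
\bibitem{3} Q. Chen, J. Jost, J. Li and G. Wang, Dirac-harmonic maps, Math. Z. 254 (2006), 409--432.
\bibitem{4} J. Jost, X. Mo and M. Zhu, Some explicit constructions of Dirac-harmonic maps, J. Geom. Phys. 59 (2009), 1512--1527. Statements and numbering are cited from arXiv:0908.3414.
\bibitem{5} J. Jost and J. Zhu, Coupled Dirac-harmonic maps from closed spin tori, arXiv:2610.09754.
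\bibitem{6} H. B. Lawson and M.-L. Michelsohn, {\em Spin Geometry}, Princeton University Press, 1989.
\end{thebibliography}

\end{document}
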